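\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_{2}(\mathbb{Z})}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\newcommand{\JD}{J_{\mathfrak{D}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uG}{u_{\mathrm{GKZ}}}
\newcommand{\uM}{u_{\mathrm{M}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
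\DeclareMathOperator{\im}{im}

\begin{document}

\title[Modular phenomena for regularized double zeta values: a short proof]{A short proof of the modular phenomena for regularized double zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose determined the linear relations in thirteen families of regularized motivic double zeta values, together with the dual relations of Ihara--Takao type, in terms of period polynomials of level one and two. We give a short proof of all twenty-six exact sequences. It has two main ingredients. The relations of Ma's type come from the ordinary period relations for a polynomial in two pairs of variables. The non-vanishing statements that were hardest to prove follow by evaluating one functional equation at the four points of $\mathbb{P}^{1}(\mathbb{F}_{3})$. Double shuffle relations, the antipode and binomial determinants are not needed.
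\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The double zeta values
\[
\zeta(k_{1},k_{2})=\sum_{0<m<n}m^{-k_{1}}n^{-k_{2}}\qquad(k_{1}\geq1,\ k_{2}\geq2)
\]
are convergent iterated integrals on $\mathbb{P}^{1}\setminus\{0,1,\infty\}$, and they lift to the algebra $\mathcal{H}$ of motivic multiple zeta values \cite{Brown}. To admit divergent integrals, adjoin a variable $t$ of weight one and regularize by the shuffle product, with $I^{\mathfrak{m}}(0';0;1')=0$ and $I^{\mathfrak{m}}(0';1;1')=-t$. Following Hirose \cite{Hirose}, put
\[
J(k_{0};k_{1},\dots,k_{d})=I^{\mathfrak{m}}(0';0^{k_{0}}10^{k_{1}}\cdots10^{k_{d}};1')\in\tilde{\mathcal{H}}\coloneqq\mathcal{H}[t],
\]
and let $\JD(a;b,c)$ be the class of $J(a;b,c)$ modulo $\Q\zm(a+b+c+2)$. Hirose discovered that modular forms govern the relations among these classes. Our aim is a simpler proof of his two main theorems.

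Let $V_{w}\subset\Q[X,Y]$ be the space of forms of degree $w$. For a polynomial $p$ we write
\[
p^{\pm}=\tfrac{1}{2}\bigl(p(X,Y)\pm p(-X,Y)\bigr),\qquad\bar{p}=p(Y,X),\qquad p_{X}=\partial p/\partial X,\qquad p_{Y}=\partial p/\partial Y,
\]
and we put $V_{w}^{\pm}=\{p^{\pm}:p\in V_{w}\}$. The period polynomial of a modular form $f$ of even weight $w+2$ is $P_{f}=\int_{0}^{i\infty}f(z)(X-zY)^{w}dz$, where a divergent moment $\int_{0}^{i\infty}f(z)z^{n-1}dz$ stands for $i^{n}(2\pi)^{-n}\Gamma(n)L(f,n)$. Let $W_{w}^{+,\Gamma}$ consist of the rational polynomials of the form $P_{f}^{+}$ with $f\in M_{w+2}(\Gamma)$. Let $W_{w}^{-,\Gamma}$ consist of those of the form $P_{f}^{-}$ with $f\in M_{w+2}(\Gamma)$ vanishing at $0$ and $\infty$. We omit $\Gamma$ when it is $\SL$. The other groups that occur are $\Gamma_{0}(2)$ and the groups $\Gamma_{A}$, $\Gamma_{B}$ generated over $\Gamma(2)$ by $\mat{1}{-1}{1}{0}$ and $\mat{0}{-1}{1}{0}$, respectively.

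\subsection{Known results for the usual motivic double zeta values}

Gangl, Kaneko and Zagier \cite{GKZ} attached a relation among the $J(0;\ev,\ev)$'s to every even period polynomial. Their construction is expressed by the map
\[
\uG(p)=\tfrac{1}{2}\bigl(p(-X-Y,X)+p(X-Y,X)\bigr).
\]
The dual relations are due to Ihara--Takao \cite{Ihara} and Schneps \cite{Schneps}, and Baumard and Schneps \cite{BS} showed how to pass from one kind to the other.

For the $J(0;\ev,\od)$'s, the dual relations were found by Zagier \cite{Zagier12} and the relations themselves by Ma \cite{Ma}. Li and Liu \cite{LL} proved that there are no others. Ma's construction and Hirose's variant of it are given, for odd $w$, by
\begin{align*}
\uM(p,q,c)&=(R-\bar{R})^{+}+c\bigl((X-Y)(X+Y)^{w-1}-(X+Y)(X-Y)^{w-1}-2Y^{w}+4X^{w-1}Y\bigr),\\
\uM'(p,q)&=(R+\bar{R})^{-},
\end{align*}
where $p\in V_{w-1}$, $q\in V_{w+1}$, $c\in\Q$ and $R=Xp(X+Y,X)+q_{X}(X+Y,X)$. See \cite{Tasaka} for a survey.

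\subsection{The first main theorem: relations of GKZ type}

In each family below, one of the three indices of $\JD$ has a fixed value $e\in\{0,1\}$. The other two, called $a$ and $b$ from left to right, have prescribed parities and sum $w$. Let $H$ be the span of the family. Put $V=V_{w}^{+}$ if $a$ is even and $V=V_{w}^{-}$ if $a$ is odd. Let $\phi:V\to H$ send $X^{a}Y^{b}$ to $a!\,b!$ times the corresponding member of the family. We also put $\tilde{W}_{n}^{+}=W_{n}^{+}/\Q(X^{n}-Y^{n})$.

\begin{thm}[\cite{Hirose}, Hirose]\label{thm:first}
The sequence $0\to K\xrightarrow{u}V\xrightarrow{\phi}H\to0$ is exact in each of the following thirteen cases, where $w\geq3$ in Cases 4a and 4b.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c|c}
\textup{Case}&\textup{family}&w&K&u\\ \hline
1&\JD(\od;\od,0)&\ev&W_{w}^{-,\Gamma_{A}}&\id\\
2&\JD(\ev;\ev,0)&\ev&W_{w}^{+}&\id\\
\mathrm{3a}&\JD(1;\ev,\ev)&\ev&W_{w}^{+}&\uG\\
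\mathrm{3b}&\JD(\ev;0,\ev)&\ev&W_{w}^{+}&\uG\\
\mathrm{3c}&\JD(\od;1,\od)&\ev&W_{w}^{-}&\uG\\
\mathrm{4a}&\JD(1;\ev,\od)&\od&W_{w-1}^{-}\times\tilde{W}_{w+1}^{+}\times\Q&\uM\\
\mathrm{4b}&\JD(\ev;1,\od)&\od&W_{w-1}^{-}\times\tilde{W}_{w+1}^{+}\times\Q&\uM\\
\mathrm{4c}&\JD(\od;0,\ev)&\od&W_{w-1}^{+}\times W_{w+1}^{-}&\uM'\\
5&\JD(\od;0,\od)&\ev&W_{w}^{-,\Gamma_{B}}&\id\\
\mathrm{6a}&\JD(\ev;0,\od)&\od&\Q\bigl((X+Y)^{w}+(Y-X)^{w}\bigr)&\id\\
\mathrm{6b}&\JD(\ev;1,\ev)&\ev&0&\\
\mathrm{6c}&\JD(\ev;\od,0)&\od&0&\\
\mathrm{6d}&\JD(\od;\ev,0)&\od&0&
\end{array}
\]
\end{thm}

\subsection{The second main theorem: relations of Ihara--Takao type}

Put $\tilde{\mathcal{A}}=\tilde{\mathcal{H}}/\zm(2)\tilde{\mathcal{H}}$, and let $\Delta:\tilde{\mathcal{H}}\to\tilde{\mathcal{A}}\otimes\tilde{\mathcal{H}}$ be the motivic coaction, with $t$ primitive. For $n\geq1$ choose a linear form $\sigma_{n}$ on $\tilde{\mathcal{H}}$, factoring through $\tilde{\mathcal{A}}$ when $n$ is odd, with $\sigma_{n}(1)=0$ and $\sigma_{n}(J(0;m-1))=\delta_{m,n}$. Define $\lambda:V_{w+e}^{+}\to H^{\vee}$ by
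\[
\lambda(X^{i}Y^{l})=\sigma_{i+1}\sigma_{l+1}\coloneqq(\sigma_{i+1}\otimes\sigma_{l+1})\circ\Delta.
\]
For even $n$, put $\partial_{X}^{-1}W_{n}^{-}=\{p\in V_{n+1}^{+}:p_{X}\in W_{n}^{-}\}$ and $\partial_{Y}^{-1}W_{n}^{-}=\{p\in V_{n+1}^{-}:p_{Y}\in W_{n}^{-}\}$.

\begin{thm}[\cite{Hirose}, Hirose]\label{thm:second}
The sequence $0\to K'\xrightarrow{v}V_{w+e}^{+}\xrightarrow{\lambda}H^{\vee}\to0$ is exact in each of the thirteen cases, where $w\geq2$ in Cases 1 and 5.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\textup{Case}&K'&v\\ \hline
1&W_{w}^{+,\Gamma_{A}}&\id\\
2,\ \mathrm{3b}&W_{w}^{+}&\id\\
\mathrm{3a}&W_{w}^{+}&p\mapsto\int_{0}^{Y}p\,dY\\
\mathrm{3c}&\partial_{X}^{-1}W_{w}^{-}&\id\\
\mathrm{4a}&(\partial_{Y}^{-1}W_{w-1}^{-})\times W_{w+1}^{+}&(p,q)\mapsto Xp+q\\
\mathrm{4b}&(\partial_{X}^{-1}W_{w-1}^{-})\times W_{w+1}^{+}&(p,q)\mapsto Yp+q\\
\mathrm{4c}&W_{w-1}^{+}\times W_{w+1}^{-}&(p,q)\mapsto Yp+q_{X}\\
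5&W_{w}^{+,\Gamma_{0}(2)}&\id\\
\mathrm{6a}&\Q Y^{w}&\id\\
\mathrm{6b},\ \mathrm{6c},\ \mathrm{6d}&0&
\end{array}
\]
\end{thm}

\begin{rem}
We have corrected two slips in the arXiv text of \cite{Hirose}. In Cases 1 and 5 of Theorem \ref{thm:second}, the space $K'\subset V_{w}^{+}$ is printed there with the sign $-$. In Cases 4a and 4b of Theorem \ref{thm:first}, the value $w=1$ has to be excluded, because then $\uM=0$. For that value we show that $\ker\phi=V_{1}^{+}$.
\end{rem}

\subsection{Contents of the paper}

Section \ref{sec:prelim} turns each case into a question about one linear map between spaces of polynomials. This reduction follows \cite{Hirose}. The proof then becomes simpler in three places.
\begin{itemize}
\item Section \ref{sec:B} settles Cases 2, 6c and 6d together, by evaluation at four points. In \cite{Hirose}, Case 2 uses double shuffle relations, the antipode and an operator congruence modulo $3$. Case 6c uses a determinant modulo $2$, and Case 6d a second congruence modulo $3$. Those congruences suggested our choice of prime.
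\item Section \ref{sec:odd} obtains Case 4 from the Clebsch--Gordan decomposition and a symmetry in three variables. This replaces six lemmas of \cite{Hirose}, which extend the calculation of \cite{LL}. It also supplies the check, not written out in \cite{Hirose}, that $\uM$ and $\uM'$ produce relations.
\item Section \ref{sec:D} deduces Case 6a and the relations in Case 5 from the fact that a periodic polynomial is constant. In \cite{Hirose} that fact serves only for Case 4, and Case 6a needs a Vandermonde determinant.
\end{itemize}
For Cases 1 and 6b and the dual half of Case 5, we keep the short arguments of \cite{Hirose}; the last of these is credited there to Tasaka. Section \ref{sec:even} treats Case 3 by a coordinate-free form of the argument of \cite{BS}. Section \ref{sec:remarks} returns to the usual double zeta values. Appendix \ref{sec:app} derives the equations of the spaces $W_{w}^{\pm,\Gamma}$ from the Eichler--Shimura theorem. No result of \cite{Hirose}, \cite{GKZ}, \cite{Ma} or \cite{LL} is assumed.

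\section{Some preliminaries}\label{sec:prelim}

\subsection{Polynomials and period polynomials}

The group ring of $\mathrm{GL}_{2}(\Z)$ acts on the right by $p|\mat{a}{b}{c}{d}=p(aX+bY,cX+dY)$. We use the matrices
\[
\epsilon=\mat{-1}{0}{0}{1},\quad S=\mat{0}{-1}{1}{0},\quad U=\mat{1}{-1}{1}{0},\quad T=\mat{1}{1}{0}{1},\quad T'=\mat{1}{0}{1}{1},\quad M=T'^{-1}ST',
\]
and we put $N=1+U+U^{2}$. Whenever $-I$ acts trivially we have $S^{2}=U^{3}=1$, $T=US$ and $T'=U^{2}S$, and hence
\begin{equation}\label{eq:NS}
T+T'=NS-S,\qquad T^{-1}+T'^{-1}=SN-S.
\end{equation}
Modular forms enter only through the next proposition, which is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:W}
Let $w$ be even, with $w\geq2$ in the case of $W_{w}^{+,\Gamma_{A}}$ and $W_{w}^{+,\Gamma_{0}(2)}$. Then
\begin{align*}
W_{w}^{\pm}&=\{p\in V_{w}^{\pm}:p|(1+S)=p|N=0\},&W_{w}^{+,\Gamma_{0}(2)}&=\{p\in V_{w}^{+}:p|(1-T)(1+M)=0\},\\
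W_{w}^{\pm,\Gamma_{A}}&=\{p\in V_{w}^{\pm}:p|N=p|SN=0\},&W_{w}^{-,\Gamma_{B}}&=\{p\in V_{w}^{-}:\bar{p}=p\}.
\end{align*}
\end{prop}

Since $p|S=\pm\bar{p}$ on $V_{w}^{\pm}$, the spaces $W_{w}^{\pm}$ and $W_{w}^{\pm,\Gamma_{A}}$ are stable under $p\mapsto\bar{p}$.

Give $V_{w}$ the inner product for which the monomials are orthogonal and $\langle X^{a}Y^{b},X^{a}Y^{b}\rangle=a!\,b!$. Then
\begin{equation}\label{eq:eval}
\langle(xX+yY)^{w},p\rangle=w!\,p(x,y),
\end{equation}
so the adjoint of the action of a matrix is the action of its transpose. We need three operators on $V_{w}$:
\[
\sD r=r(X+Y,Y)-r(X+Y,-X),\qquad\sA r=r-\sD r,\qquad\sB r=r|(1-T-T').
\]
The last is the three-term operator of Lewis and Zagier \cite{LZ}, and it is self-adjoint. We write $\sA^{\pm}$ for the endomorphism $r\mapsto(\sA r)^{\pm}$ of $V_{w}^{\pm}$.

\begin{lem}\label{lem:easy}
\textup{(i)} The kernel of $\sD$ is $\Q X^{w}$, and $\sD r$ is always divisible by $X+Y$. If $r$ is even in $Y$, then $\sD r$ is antisymmetric.

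\textup{(ii)} If $w$ is odd and $h\in V_{w}$ is symmetric or antisymmetric, then each of $h^{+}=0$ and $h^{-}=0$ implies $h=0$.
\end{lem}

\begin{proof}
The equation $\sD r=0$ says that $r(X,Y)=r(X,Y-X)$. Thus $r$ is periodic in $Y$, and so independent of $Y$. The rest of (i) is clear from the definition. For (ii), note that $p\mapsto\bar{p}$ interchanges $V_{w}^{+}$ and $V_{w}^{-}$ when $w$ is odd.
\end{proof}

\subsection{Reduction to linear algebra}

We use the following standard facts \cite{Goncharov}, \cite[Sections 2 and 3]{Brown}. Put $\Delta'x=\Delta x-1\otimes x-x\otimes1$. For $n\geq2$, the kernel of $\Delta'$ in the weight $n$ part of $\mathcal{H}$ is the line $\Q\zm(n)$, and $\zm(n)$ vanishes modulo $\zm(2)$ exactly when $n$ is even. Moreover
\[
\Delta I^{\mathfrak{m}}(a_{0};a_{1}\cdots a_{n};a_{n+1})=\sum_{0=i_{0}<\dots<i_{s+1}=n+1}\ \prod_{l=0}^{s}I^{\mathfrak{a}}(a_{i_{l}};a_{i_{l}+1}\cdots a_{i_{l+1}-1};a_{i_{l+1}})\otimes I^{\mathfrak{m}}(a_{0};a_{i_{1}}\cdots a_{i_{s}};a_{n+1}),
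\]
where the superscript $\mathfrak{a}$ denotes reduction modulo $\zm(2)$.

\begin{lem}\label{lem:reduction}
Fix a family, write $V=V_{w}^{\pm}$, and define $L:V_{w+e}^{+}\to V$ by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
\textup{Case}&1,\,2,\,\mathrm{6c},\,\mathrm{6d}&\mathrm{3a},\,\mathrm{4a}&\mathrm{3b},\,\mathrm{4c}&\mathrm{3c},\,\mathrm{4b}&5,\,\mathrm{6a}&\mathrm{6b}\\ \hline
Lq&(\sB\bar{q})^{\pm}&\sA^{+}q_{Y}&\sA^{\pm}\bar{q}&\sA^{\pm}\overline{q_{X}}&(\sD\bar{q})^{\pm}&\overline{q_{Y}}-(\sA\overline{q_{X}})^{+}
\end{array}
\]
Then $\phi$ and $\lambda$ are surjective, $\ker\lambda=\ker L$, and $\ker\phi$ is the orthogonal complement of $\im L$ in $V$. In Cases 3 and 4 we have $\im L=\im\sA^{\pm}$.
\end{lem}

\begin{proof}
Put $j(x)=\sum J(0;n)x^{n}=-t-\sum_{n\geq1}\zm(n+1)x^{n}$ and $\mathfrak{J}=\sum J(a;b,c)x_{0}^{a}x_{1}^{b}x_{2}^{c}$. Shuffling with $I^{\mathfrak{m}}(0';0;1')=0$ gives $\sum J(a;b)x^{a}y^{b}=j(y-x)$. In depth two the coaction reads
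\begin{equation}\label{eq:coaction}
\Delta'\mathfrak{J}=j^{\mathfrak{a}}(x_{1}-x_{0})\otimes j(x_{2}-x_{0})+j^{\mathfrak{a}}(x_{2}-x_{1})\otimes j(x_{1}-x_{0})-j^{\mathfrak{a}}(x_{2}-x_{1})\otimes j(x_{2}-x_{0}).
\end{equation}
To see this, first let $t=0$. A factor $I^{\mathfrak{a}}$ with a nonempty word vanishes unless its endpoints differ and the word contains a $1$. So each term of $\Delta'$ has a single such factor, containing a single $1$. It runs from a $0$ to the second $1$, from a $0$ to the final endpoint, or from the first $1$ to a $0$. These give the three terms of \eqref{eq:coaction}, the last by reversal of paths. (The segment from the first $1$ to the final endpoint is counted in both of the last two terms, and cancels.) Restoring $t$ replaces $j$ by $j-t$ and $\mathfrak{J}$ by $\mathfrak{J}-tj(x_{1}-x_{0})+t^{2}/2$. This adds $t\otimes t-t\otimes j(x_{1}-x_{0})-j^{\mathfrak{a}}(x_{1}-x_{0})\otimes t$ to both sides.

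Let $x\in\tilde{\mathcal{H}}$ represent an element of $H$. By \eqref{eq:coaction}, $\Delta'x$ is a combination of the tensors $J^{\mathfrak{a}}(0;i)\otimes J(0;l)$ with $i$ even, and the coefficients are the numbers $\lambda(X^{i}Y^{l})(x)$. Suppose that they all vanish. The part of $\Delta'x$ whose left factor has weight one is $t\otimes\partial x/\partial t$, so $x\in\mathcal{H}$, and then $x\in\Q\zm(w+e+2)$. Hence $\lambda$ is surjective. So is $\phi$, by definition.

Again by \eqref{eq:coaction}, applying $\lambda(q)$ to the coefficients of $\mathfrak{J}$ gives
\[
F(x_{0},x_{1},x_{2})=q(x_{1}-x_{0},x_{2}-x_{0})+q(x_{2}-x_{1},x_{1}-x_{0})-q(x_{2}-x_{1},x_{2}-x_{0}).
\]
Since $q$ is even in its first variable, substitution yields
\begin{align*}
F(-X,Y,0)&=-\sB\bar{q},&(\partial F/\partial x_{0})(0,-X,Y)&=q_{X}-\sA q_{Y},\\
F(-X,0,Y)&=\sA\bar{q}=\bar{q}-\sD\bar{q},&(\partial F/\partial x_{1})(-X,0,Y)&=\overline{q_{Y}}-\sA\overline{q_{X}}.
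\end{align*}
Project the relevant expression to $V$. The term $q_{X}$ drops out when $a$ is even, and the terms $\bar{q}$ and $\overline{q_{Y}}$ drop out when $b$ is odd. What remains is $Lq$ up to sign. Thus $\lambda(q)(\phi(g))$ equals $\langle g,Lq\rangle$ up to a sign depending only on the family, and this gives both kernels. In Cases 3 and 4, the argument $q_{Y}$, $\bar{q}$ or $\overline{q_{X}}$ of $\sA^{\pm}$ runs through all of $V$.
\end{proof}

\section{The cases with last index $0$}\label{sec:B}

For $r\in V_{w}^{\pm}$, the identities $\epsilon T\epsilon=T^{-1}$ and $\epsilon T'\epsilon=T'^{-1}$ give
\begin{equation}\label{eq:Bparts}
2(\sB r)^{\pm}=r|(2-T-T'-T^{-1}-T'^{-1}),\qquad2(\sB r)^{\mp}=r|(T^{-1}+T'^{-1}-T-T').
\end{equation}

\begin{lem}\label{lem:four}
Let $s\in\{1,-1\}$, and let $r\in V_{w}$ satisfy
\begin{equation}\label{eq:four}
r(X+Y,Y)+r(X,X+Y)+s\bigl(r(X-Y,Y)+r(X,Y-X)\bigr)=(1+s)\,r(X,Y).
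\end{equation}
Suppose either that $w$ is odd, or that $s=1$ and $r|S=r$. Then $r=0$.
\end{lem}

\begin{proof}
If $r\neq0$, scale it to have coprime integer coefficients and reduce it modulo $3$. Dickson's polynomial $\theta=XY(X-Y)(X+Y)$ is invariant under $\mathrm{SL}_{2}(\mathbb{F}_{3})$ and has even degree. So the hypotheses survive division by $\theta$, and we may assume that $\theta\nmid r$ in $\mathbb{F}_{3}[X,Y]$.

At $(1,0)$ and $(0,1)$, equation \eqref{eq:four} says that
\[
r(1,-1)=r(-1,1)=-s\,r(1,1).
\]
The first hypothesis gives $r(1,-1)=-r(-1,1)$, and the second gives $r(-1,1)=r(1,1)$ with $s=1$. Either way $r$ vanishes at all the points $(\pm1,\pm1)$. As $2=-1$, equation \eqref{eq:four} at $(1,1)$ and $(1,-1)$ now says that
\[
r(0,1)=r(0,-1)=-r(1,0).
\]
The first hypothesis gives $r(0,1)=-r(0,-1)$, and the second gives $r(0,1)=r(1,0)$. So these values vanish too. Thus $r$ vanishes on $\mathbb{P}^{1}(\mathbb{F}_{3})$, contradicting $\theta\nmid r$.
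\end{proof}

\begin{lem}\label{lem:B}
Let $r\in V_{w}^{\pm}$.
\begin{enumerate}
\item[(i)] If $w$ is odd, each of $(\sB r)^{+}=0$ and $(\sB r)^{-}=0$ implies $r=0$.
\item[(ii)] If $w\geq2$ is even, then $(\sB r)^{\mp}=0$ if and only if $r\in W_{w}^{\pm,\Gamma_{A}}$.
\item[(iii)] If $w$ is even, then $(\sB r)^{\pm}=0$ if and only if $r\in W_{w}^{\pm}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:Bparts} and Lemma \ref{lem:four}. Part (iii) is trivial for $w=0$, so let $w\geq2$ be even. By \eqref{eq:NS} and \eqref{eq:Bparts},
\[
2(\sB r)^{\mp}=r|(SN-NS),\qquad2(\sB r)^{\pm}=r|(2+2S-SN-NS).
\]
Both `if' parts follow. For the converses, observe that $r|SN$ and $r|NS$ vanish as soon as they agree up to sign. Indeed, they are then fixed by $U$ and by $SUS$, hence by $T^{2}$ and $T'^{2}$, and so lie in $\Q Y^{w}\cap\Q X^{w}=0$. This proves (ii).

In (iii), the element $2+2S-SN-NS$ commutes with $S$. So $r|(1+S)$ is an $S$-invariant solution of \eqref{eq:four} with $s=1$, and it vanishes by Lemma \ref{lem:four}. Then $r|SN=-r|NS$, and the observation gives $r|N=0$.
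\end{proof}

\begin{thm}
Theorems \ref{thm:first} and \ref{thm:second} hold in Cases 1, 2, 6c and 6d.
\end{thm}

\begin{proof}
Let $V=V_{w}^{\pm}$. By Lemma \ref{lem:reduction}, $\lambda(q)=0$ means $(\sB\bar{q})^{\pm}=0$. As $\sB$ is self-adjoint, $\phi(g)=0$ means $(\sB g)^{+}=0$ for even $w$ and $(\sB g)^{-}=0$ for odd $w$. Apply Lemma \ref{lem:B}.
\end{proof}

\section{The cases $J(1;\ev,\ev)$, $J(\ev;0,\ev)$, $J(\od;1,\od)$}\label{sec:even}

\begin{lem}\label{lem:even}
Let $w$ be even. Then $\ker\sA^{\pm}=W_{w}^{\pm}$, and $\uG$ maps this space isomorphically onto the orthogonal complement of $\im\sA^{\pm}$ in $V_{w}^{\pm}$.
\end{lem}

\begin{proof}
Define endomorphisms of $V_{w}^{\pm}$ by $\alpha r=\bigl(r(X+Y,X)\bigr)^{\pm}$ and $\beta r=\bar{r}\mp r$. Then
\[
\uG=\pm\alpha,\qquad\sA^{\pm}=1-\beta\alpha.
\]
An element of $\ker\sA^{\pm}$ lies in $\im\beta$, so it satisfies $r|S=-r$, as does every element of $W_{w}^{\pm}$. For such $r$ we have $\sA r=\sB r$. Hence $\ker\sA^{\pm}=W_{w}^{\pm}$ by Lemma \ref{lem:B}(iii).

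The matrices $\mat{1}{1}{1}{0}$ and $\mat{0}{1}{1}{0}$ are symmetric, so $\alpha$ and $\beta$ are self-adjoint. The orthogonal complement of $\im\sA^{\pm}$ is therefore $\ker(1-\alpha\beta)$. Finally, $\alpha:\ker(1-\beta\alpha)\to\ker(1-\alpha\beta)$ is an isomorphism with inverse $\beta$.
\end{proof}

\begin{thm}
Theorems \ref{thm:first} and \ref{thm:second} hold in Case 3.
\end{thm}

\begin{proof}
Combine Lemmas \ref{lem:reduction} and \ref{lem:even}. In Cases 3a, 3b and 3c, the condition $Lq=0$ becomes $q_{Y}\in W_{w}^{+}$, $q\in W_{w}^{+}$ and $q_{X}\in W_{w}^{-}$, respectively. In Case 3a the polynomial $q$ is odd in $Y$, so $q=\int_{0}^{Y}q_{Y}\,dY$.
\end{proof}

\section{The cases $J(1;\ev,\od)$, $J(\ev;1,\od)$, $J(\od;0,\ev)$}\label{sec:odd}

Throughout this section $w$ is odd. For $r\in V_{w}^{\pm}$ put
\[
G_{r}=\sA r\pm\bar{r}=r(X,Y)-r(X+Y,Y)\pm\bigl(r(Y,X)-r(X+Y,X)\bigr).
\]
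We have $\overline{G_{r}}=\pm G_{r}$ and $G_{r}^{\pm}=\sA^{\pm}r$. By Lemma \ref{lem:easy}(ii), $\sA^{\pm}r=0$ if and only if $G_{r}=0$.

\begin{lem}\label{lem:CG}
The map $(p,q)\mapsto Xp+q_{Y}$ is an isomorphism from $W_{w-1}^{\mp}\times W_{w+1}^{\pm}$ onto $\ker\sA^{\pm}$.
\end{lem}

\begin{proof}
Consider the polynomials $\Pi(X,Y;\xi,\eta)$ of bidegree $(w,1)$, with matrices acting on both pairs of variables at once. Note that $-I$ acts trivially. Each $\Pi$ has a unique Clebsch--Gordan decomposition
\[
\Pi=(X\eta-Y\xi)\,p+\xi q_{X}+\eta q_{Y}\qquad(p\in V_{w-1},\ q\in V_{w+1}).
\]
Indeed, $\Pi(X,Y;X,Y)=(w+1)q$ gives uniqueness, and the dimensions agree. Under $\Pi\mapsto\Pi|\gamma$ the pair $(p,q)$ goes to $(\det\gamma\cdot p|\gamma,\ q|\gamma)$. Hence $(p,q)\in W_{w-1}^{\mp}\times W_{w+1}^{\pm}$ if and only if
\[
\Pi|\epsilon=\pm\Pi,\qquad\Pi|S=-\Pi,\qquad\Pi|N=0.
\]
The solutions of the first two equations are the polynomials $\Pi=r\eta\mp\bar{r}\xi$ with $r\in V_{w}^{\pm}$, and comparing coefficients of $\eta$ gives $r=Xp+q_{Y}$. It remains to show that, for such $\Pi$, the third equation is equivalent to $G_{r}=0$.

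By \eqref{eq:NS} we have $\Pi|(1-T-T')=-\Pi|NS$. At $(\xi,\eta)=(-1,1)$ this reads
\[
G_{r}=\Pi(X,Y;-1,1)-\Pi(X+Y,Y;0,1)-\Pi(X,X+Y;-1,0)=(\Pi|N)(-Y,X;1,1).
\]
So $G_{r}=0$ says that $\Pi|N$ vanishes identically at $(\xi,\eta)=(1,1)$. Being $U$-invariant, it then also vanishes at $(\xi,\eta)=(0,1)$. Being linear in $(\xi,\eta)$, it is then zero.
\end{proof}

Put $Z=-X-Y$ and
\[
\Sigma^{\pm}=\{Q\in V_{w}:Q(Y,X)=Q(X,Z)=\mp Q(X,Y)\}.
\]
Thus $\Sigma^{+}$ consists of the forms alternating in $X,Y,Z$, and $\Sigma^{-}$ of the symmetric ones.

\begin{lem}\label{lem:three}
\textup{(i)} The map $Q\mapsto Q^{\pm}$ embeds $\Sigma^{\pm}$ in the orthogonal complement of $\im\sA^{\pm}$.

\textup{(ii)} If $r\in\ker\sA^{\pm}$, then $\sD\bar{r}\in\Sigma^{\pm}$.
\end{lem}

\begin{proof}
(i) The map is injective by Lemma \ref{lem:easy}(ii). For $g=Q^{\pm}$ we have $g\pm\bar{g}=Q^{\pm}-Q^{\mp}=\pm Q(-X,Y)$, so $(g\pm\bar{g})|T'=\mp Q(X,Z)=Q$. For $r\in V_{w}^{\pm}$ we have $\sA r=r-r|T\mp\overline{r|T}$. Therefore
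\[
\langle g,\sA r\rangle=\langle g-(g\pm\bar{g})|T',r\rangle=-\langle Q^{\mp},r\rangle=0.
\]

(ii) The polynomial $Q=\sD\bar{r}$ equals $r(X,Z)\mp r(Y,Z)$. So $\bar{Q}=\mp Q$, and
\[
Q(X,Z)-Q(Z,Y)=r(X,Y)\mp r(Z,Y)-r(Z,X)\pm r(Y,X)=G_{r}=0.
\]
Exchanging $X$ and $Z$ gives $Q(X,Y)=Q(Z,X)=\mp Q(X,Z)$.
\end{proof}

\begin{thm}\label{thm:case4}
Theorems \ref{thm:first} and \ref{thm:second} hold in Case 4.
\end{thm}

\begin{proof}
We begin with Theorem \ref{thm:second}. Case 4c is Lemma \ref{lem:CG} with $X$ and $Y$ exchanged. In Case 4a, $\ker L$ is the preimage of $\ker\sA^{+}$ under $\partial_{Y}$. By Lemma \ref{lem:CG}, the map $\partial_{Y}\circ v:(p,q)\mapsto Xp_{Y}+q_{Y}$ sends $K'$ onto $\ker\sA^{+}$, with kernel $\Q X^{w}\times0$. This line is mapped by $v$ isomorphically onto $\ker\partial_{Y}=\Q X^{w+1}$. So $v$ is an isomorphism onto $\ker L$. Case 4b is Case 4a with $X$ and $Y$ exchanged.

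We turn to Theorem \ref{thm:first}. Lemmas \ref{lem:reduction} and \ref{lem:CG} give
\[
\dim\ker\phi=\dim\ker\sA^{\pm}=\dim K.
\]
(For $w=1$ in Cases 4a and 4b, this shows that $\ker\phi=V_{1}^{+}$.) So it suffices to show that $u$ embeds $K$ in $\ker\phi$.

For $(p,q)\in W_{w-1}^{\mp}\times W_{w+1}^{\pm}$ put $f=Yp+q_{X}\in V_{w}^{\mp}$. By Lemma \ref{lem:CG}, $f$ determines $(p,q)$, and $\bar{f}\in\ker\sA^{\pm}$. We have $R=f(X+Y,X)$ and $\sD f=\bar{R}\mp R$. Hence
\[
\uM(p,q,c)=(2cQ_{0}-\sD f)^{+},\qquad\uM'(p,q)=(\sD f)^{-},
\]
where
\[
Q_{0}=(X-Y)Z^{w-1}+(Y-Z)X^{w-1}+(Z-X)Y^{w-1}\in\Sigma^{+}.
\]
By Lemma \ref{lem:three} these values lie in $\ker\phi$, and they vanish only if $\sD f=2cQ_{0}$ or $\sD f=0$, respectively. At $(1,-1)$ the polynomial $\sD f$ vanishes, whereas $Q_{0}(1,-1)=-2$ for $w\geq3$. So vanishing means that $c=0$ and $f\in\Q X^{w}$, by Lemma \ref{lem:easy}(i). For $\uM'$ this forces $f=0$, because $f$ is even in $X$. For $\uM$ it says that $p=0$ and $q\in\Q(X^{w+1}-Y^{w+1})$, so that $q=0$ in $\tilde{W}_{w+1}^{+}$.
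\end{proof}

\begin{example}
In Case 4c with $w=3$, take $p=X^{2}-Y^{2}$ and $q=0$. Then $\sD f=-3XYZ$ and $(\sD f)^{-}=3XY^{2}$, so $\JD(1;0,2)=0$. Indeed, $J(1;0,2)=-\zm(2,3)-3\zm(1,4)=-\frac{1}{2}\zm(5)$.
\end{example}

\section{The cases $J(\od;0,\od)$, $J(\ev;0,\od)$, $J(\ev;1,\ev)$}\label{sec:D}

\begin{thm}
Theorems \ref{thm:first} and \ref{thm:second} hold in Cases 5, 6a and 6b.
\end{thm}

\begin{proof}
In the first two cases put $h=\sD\bar{q}$, which is antisymmetric by Lemma \ref{lem:easy}(i).

\emph{Case 5.} The map $q\mapsto h$ has a one-dimensional kernel in a space of dimension $w/2+1$. So it is onto the $w/2$-dimensional space of antisymmetric forms. As $Lq=h^{-}$, the image of $L$ consists of all antisymmetric elements of $V_{w}^{-}$. Its orthogonal complement consists of the symmetric ones, and so equals $W_{w}^{-,\Gamma_{B}}$. Next, $q|(1-T)T'^{-1}=q(X,Y-X)-q(Y,Y-X)=-h(-X,Y)$. Applying $1+S$ gives
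\begin{equation}\label{eq:case5}
q|(1-T)(1+M)T'^{-1}=-h(-X,Y)-h(Y,X)=2Lq.
\end{equation}
Hence $\ker L=W_{w}^{+,\Gamma_{0}(2)}$.

\emph{Case 6a.} By Lemma \ref{lem:easy}, $Lq=h^{+}$ vanishes exactly when $h=0$, that is, when $q\in\Q Y^{w}$. So the endomorphism $L$ has corank one. We have $h(1,1)=0$ by antisymmetry, and $h(-1,1)=0$ by Lemma \ref{lem:easy}(i). By \eqref{eq:eval}, the nonzero polynomial $(X+Y)^{w}+(Y-X)^{w}$ is orthogonal to $\im L$.

\emph{Case 6b.} Let $q\in V_{w+1}^{+}$ have coprime integer coefficients. It is even in $X$ and odd in $Y$, so $q_{X}\equiv0$ and $q_{Y}\equiv q/Y\not\equiv0$ modulo $2$. Thus $Lq\neq0$. Since $\dim V_{w+1}^{+}=\dim V_{w}^{+}$, the map $L$ is bijective.
\end{proof}

This completes the proof of Theorems \ref{thm:first} and \ref{thm:second}.

\section{Remarks}\label{sec:remarks}

The polynomial $F$ in the proof of Lemma \ref{lem:reduction} also satisfies $F(0,-X,Y)=\sA q$. So the families $J(0;\ev,\ev)$ and $J(0;\ev,\od)$ both have $L=\sA^{+}$. Sections \ref{sec:even} and \ref{sec:odd} therefore reprove, modulo single zeta values, the motivic forms of the results of Gangl--Kaneko--Zagier, Ma and Li--Liu.

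The dimension count in the proof of Theorem \ref{thm:case4} shows that the embedding of Lemma \ref{lem:three}(i) is bijective for $w\geq3$. Thus the relations in Case 4, and those among the $J(0;\ev,\od)$'s, correspond exactly to alternating or symmetric forms in $X,Y,Z$. The dimension problem in odd weight is also the subject of Hirose's later note \cite{HiroseRIMS}. We have seen only the beginning of that note and claim no priority over it.

\appendix

\section{Period polynomials of level one and two}\label{sec:app}

\subsection{The Eichler--Shimura theorem}

Let $\Gamma(2)\subset\Gamma\subset\SL$, and let $k=w+2\geq4$ be even. The group $\SL$ acts on maps $P:\Gamma\backslash\SL\to V_{w}\otimes\C$ by $(P|\gamma)(g)=P(g\gamma^{-1})|\gamma$. Let $\mathcal{W}^{\pm}$ be the space of such maps with values in $V_{w}^{\pm}\otimes\C$ and with $P|(1+S)=P|N=0$. By \eqref{eq:NS}, they satisfy
\begin{equation}\label{eq:Lewis}
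P(g)=P(gT^{-1})|T+P(gT'^{-1})|T'.
\end{equation}
Let $\mathcal{C}$ be the space of maps $g\mapsto c(g\infty)Y^{w}-c(g0)X^{w}$, where $c$ is a function on the cusps of $\Gamma$. Since $\epsilon g\epsilon\equiv g\pmod{2}$, the Eichler--Shimura theorem takes the following form.

\begin{thm}[{\cite[Theorem 2.1 and Section 4]{PP}}]\label{thm:ES}
The maps $\rho^{\pm}:S_{k}(\Gamma)\to\mathcal{W}^{\pm}$ given by $\rho^{\pm}(f)(g)=P_{f|_{k}g}^{\pm}$ are injective, and
\[
\mathcal{W}^{-}=\rho^{-}(S_{k}(\Gamma)),\qquad\mathcal{W}^{+}=\rho^{+}(S_{k}(\Gamma))\oplus\mathcal{C}.
\]
In particular $\dim\mathcal{W}^{+}=\dim M_{k}(\Gamma)$.
\end{thm}

We use two more classical facts. First, $\dim M_{k}(\Gamma_{0}(2))=\lfloor k/4\rfloor+1$. Second, the even period polynomial of the Eisenstein series $E_{k}(z)$ is a nonzero multiple of $X^{w}-Y^{w}$ \cite[Section 2]{Zagier91}, so that of $E_{k}(2z)$ is a nonzero multiple of $2^{w}X^{w}-Y^{w}$.

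\subsection{Proof of Proposition \ref{prop:W}}

For $w=0$ all the spaces concerned are zero. Let $w\geq2$. The equations are rational, so we may work over $\C$.

\emph{The groups $\SL$ and $\Gamma_{A}$.} Each has one cusp. So $M_{k}(\Gamma)=S_{k}(\Gamma)\oplus\C E_{k}$, and evaluation at $g=1$ sends $\mathcal{C}$ onto $\C(X^{w}-Y^{w})$. By Theorem \ref{thm:ES}, the period polynomials in question are the values $P(1)$ with $P\in\mathcal{W}^{\pm}$. This settles the case of $\SL$. The group $\Gamma_{A}$ has the two cosets $1$ and $S$, both fixed by $U$. The conditions on $P$ are thus $P(S)=-P(1)|S$ and $P(1)|N=P(S)|N=0$, as required.

\emph{The group $\Gamma_{0}(2)$.} Evaluation at $1$ sends $\mathcal{C}$ onto $\C X^{w}+\C Y^{w}$, which is spanned by the even period polynomials of $E_{k}(z)$ and $E_{k}(2z)$. So the even period polynomials are again the values $p=P(1)$ with $P\in\mathcal{W}^{+}$. The cosets are $1$, $S$ and $T'^{-1}$. We have $P(S)=-p|S$, and $P(T'^{-1})=p|(1-T)T'^{-1}$ by \eqref{eq:Lewis}. Thus $p$ determines $P$, and the polynomials $p$ form a space of dimension $\lfloor k/4\rfloor+1$.

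The coset of $T'^{-1}$ is fixed by $S$, so $P(T'^{-1})|(1+S)=0$, that is, $p|(1-T)(1+M)=0$. By \eqref{eq:case5}, the even solutions of this equation form the kernel of the map $L$ of Case 5. We found the image of $L$ without modular forms, and it has dimension $\lfloor w/4\rfloor$. So the solution space has dimension $w/2+1-\lfloor w/4\rfloor=\lfloor k/4\rfloor+1$, and the two spaces coincide.

\emph{The group $\Gamma_{B}$.} It is conjugate to $\Gamma_{0}(2)$, and its cusps are $\infty\sim0$ and $1$. So the forms $f$ vanishing at $0$ and $\infty$ make up a space of dimension $\lfloor k/4\rfloor$, as do the symmetric elements of $V_{w}^{-}$. Since $S\in\Gamma_{B}$, we have $P_{f}|S=-P_{f}$, so $P_{f}^{-}$ is symmetric. It remains to show that $P_{f}^{-}=0$ implies $f=0$.

Using $f(z+2)=f(z)$ and then substituting $z=1-1/\tau$, we get
\[
0=P_{f}(1,1)-P_{f}(-1,1)=\Bigl(\int_{0}^{i\infty}-\int_{2}^{i\infty}\Bigr)f(z)(1-z)^{w}dz=\int_{1}^{-1}(f|_{k}U)(\tau)\,d\tau,
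\]
with paths in the upper half-plane. As $f|_{k}U$ has period $2$, the last integral is $-2$ times its constant term. So $f$ is a cusp form, and $P=\rho^{-}(f)$ satisfies $P(1)=0$. The other two cosets are $T$ and $T'$, and the latter is fixed by $T$. Equation \eqref{eq:Lewis} at $g=T'$ shows that $P(T')$ is $T$-invariant. Being odd in $X$, it is zero. Then \eqref{eq:Lewis} at $g=1$ gives $P(T)=0$. Hence $P=0$, and $f=0$ by Theorem \ref{thm:ES}. \qed

\end{document}
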